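\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\af}{\mathbb{A}}
\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\tot}{Tot}

\title{Cobordism Classes of Cellular Spaces\\ and of Birational Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cobordism class of a smooth projective variety paved by affine spaces has
Todd genus $1$ and satisfies the hard Lefschetz inequalities. In every dimension
$n\geq 3$ we prove the converse for the classes which satisfy these inequalities
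with a margin depending only on $n$. We also show that the smooth projective
models of any function field in $n\geq 3$ variables fill all cobordism classes
with the right Todd genus. Every class of Todd genus $1$ contains a rational
relative cellular space whose bases are points and curves.
\end{abstract}

\section{Introduction}

Let $X$ be a cellular space of dimension $n$, that is, a smooth projective
variety filtered by closed subsets whose successive differences are affine
spaces. Let $h_i$ be the number of cells of dimension $i$. By the theorem of
Nenashev and Zainoulline \cite{NZ}, for every oriented cohomology theory $A$
the $A$-motive of $X$ is
\begin{equation}\label{motive}
X\cong\bigoplus_{i=0}^n (L^{\otimes i})^{\oplus h_i},
\end{equation}
where $L$ is the Lefschetz motive. This formula says neither which numbers
$h_i$ occur nor what the push-forward of $1\in A(X)$ to the point is. The latter
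is the image of the cobordism class $[X]$ in the Lazard ring $\laz$, so it is
governed by the Chern numbers of $X$.

Our first goal is to describe the classes $[X]\in\laz_n$. The numbers
$h_i=(-1)^i\chi(X,\Omega^i)$ depend only on this class, and the hard Lefschetz
theorem gives the necessary conditions
\begin{equation}\label{necessary}
h_0=1,\qquad h_i-h_{i-1}\geq 0\quad (1\leq i\leq n/2).
\end{equation}
We prove that for each $n\geq 3$ there is a constant $c(n)$ such that every
class in $\laz_n$ with
\begin{equation}\label{sufficient}
h_0=1,\qquad h_i-h_{i-1}\geq c(n)\quad (1\leq i\leq n/2)
\end{equation}
contains a cellular space (Thm.~\ref{mainthm}). The constant does not depend on
the remaining Chern numbers. Thus, in the range (\ref{sufficient}), every Tate
motive (\ref{motive}) with $h_i=h_{n-i}$ occurs, and it occurs with every
cobordism class compatible with it.

Our second goal is to answer the same question within a birational class. Here
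the answer is complete: for every irreducible smooth projective $X$ of dimension
$n\geq 3$,
\begin{equation}\label{birational}
\{[X']\mid X'\text{ smooth projective, birational to }X\}
=\{x\in\laz_n\mid h_0(x)=\chi(X,\oo_X)\}
\end{equation}
(Thm.~\ref{birthm}). In particular, a class contains a rational variety if and
only if its Todd genus $h_0$ equals $1$.

Both questions refine Hirzebruch's problem \cite{Hi} on the Chern numbers of
connected projective manifolds. Buchstaber and Ray \cite{BR} represent cobordism
classes by quasitoric manifolds, which in general are not algebraic. The closest
earlier work known to us is that of Wilfong \cite{Wi} on toric varieties. He
observed that Stanley's theorem \cite{St} restricts their cobordism classes, and
proved converse statements in dimensions at most $4$. Stanley's conditions
include nonlinear upper bounds on the differences $h_i-h_{i-1}$; by
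(\ref{sufficient}) there are no such bounds for cellular spaces. It is also known
that the Todd genus spans the birationally invariant linear combinations of Chern
numbers, see \cite{Ko}. Formula (\ref{birational}) rules out further inequalities
and congruences as well.

We use the theorem of Solomadin and Ustinovskiy \cite{SU} that toric varieties
generate $\laz$. The determination of an ideal of $\laz\otimes\qq$ by computing
the numbers $s_n$ follows the pattern of \cite{To} and \cite{Ko}, and the use of
blow-ups to reach a prescribed congruence class appears, for Hodge numbers, in
\cite{PS}.

The difficulty is that every blow-up adds cells. To reach infinitely many classes
with the same numbers $h_i$, we may use only boundedly many modifications, so
these must depend on parameters. They must also move the class in all directions
and preserve the existence of a paving. We construct modifications of $\af^n$
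over the origin which have these properties and whose effect on the class is an
affine function of a positive integer. They can be inserted into different cells
independently of each other.

The result for cellular spaces falls short of a complete classification. We do
not compute $c(n)$, and we do not decide the classes which satisfy
(\ref{necessary}) but not (\ref{sufficient}). Infinitely many of those contain no
cellular space (see \ref{margin}).

In Section~\ref{classes} we recall the effect of a blow-up on the cobordism class
and find generators for the relevant subgroups of $\laz_n$.
Section~\ref{local} introduces local modifications, and Section~\ref{toric}
treats the toric ones. The families depending on a parameter are constructed in
Section~\ref{families}. We prove (\ref{sufficient}) and (\ref{birational}) in
Section~\ref{main} and give examples in Section~\ref{examples}.

\paragraph{Conventions, notation, terminology.}
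The ground field $k$ is algebraically closed of characteristic $0$. Varieties are
reduced and quasi-projective; preimages carry the reduced structure. A
{\it paving} of a variety is a finite filtration by closed subsets whose
successive differences, the {\it cells}, are affine spaces. If $C$ is a smooth
projective curve, a {\it $C$-paving} is defined in the same way, but vector
bundles over $C$ are also allowed as cells. An irreducible smooth projective
variety with a paving is a {\it cellular space}. One with a $C$-paving is a
relative cellular space in the sense of \cite{NZ}. Vector bundles on affine spaces
are trivial, so vector bundles and their projectivizations over a paved variety
are paved. A vector bundle is {\it split} if it is a sum of line bundles. We put
$m=\lfloor n/2\rfloor$.

\section{Cobordism classes and blow-ups}\label{classes}

\begin{ntt}[The Lazard ring]\label{lazard}
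We identify $\laz=\bigoplus\laz_n$ with the complex cobordism ring. The group
$\laz_n$ is free of finite rank, and the class of a smooth projective $n$-fold is
determined by its Chern numbers. Let $s_n$ be the Chern number given by the sum of
the $n$-th powers of the Chern roots. Then $\laz\otimes\qq$ is the polynomial ring
on any elements $x_n\in\laz_n$, $n\geq1$, with $s_n(x_n)\neq 0$ (see \cite{Sto}).
The group $\laz_n$ is generated by classes of smooth projective toric varieties
\cite{SU}.
\end{ntt}

\begin{ntt}[The polynomial $h$]\label{hpoly}
The formula
$$
h(X)=\sum_i h_i(X)t^i=\sum_i(-1)^i\chi(X,\Omega^i_X)t^i
$$
defines a ring homomorphism $h:\laz\ra\zz[t]$, and $h_i=h_{n-i}$ on $\laz_n$. It
is a specialization of the Hodge--Deligne polynomial. Hence it extends to all
varieties, additively for closed subsets and their complements, with $h(\af^1)=t$.
For a paved variety, $h_i$ is the number of cells of dimension $i$. For a cellular
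space it is also the Betti number $b_{2i}$, which gives (\ref{necessary}).

Put $g_i=h_i-h_{i-1}$ and $g=(g_1,\ldots,g_m)$, and let
$$
I_n=\ker(h_0:\laz_n\ra\zz),\qquad K_n=\ker(h:\laz_n\ra\zz[t]).
$$
The map $(h_0,g):\laz_n\ra\zz^{m+1}$ has kernel $K_n$. It is surjective, as one
sees from $\pl^n$ and its blow-ups along linear subspaces of dimensions
$0,\ldots,m-1$.
\end{ntt}

\begin{ntt}[Blow-ups]\label{blowup}
Let $Y$ be smooth projective and let $N$ be a vector bundle of rank $r\geq2$ on
$Y$. If $Y\subset X$ has normal bundle $N$, the difference
$$
\beta(Y,N)=[\mathrm{Bl}_YX]-[X]
$$
depends only on $(Y,N)$. Its Chern numbers are universal linear combinations of
the mixed Chern numbers of $Y$ and $N$ (see \cite[15.4]{Fu}). Thus $\beta$ is an
$\laz$-linear function of the bordism class of the pair $(Y,N)$. By \ref{hpoly},
\begin{equation}\label{hblow}
h(\beta(Y,N))=h(Y)(t+\ldots+t^{r-1}).
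\end{equation}
If $N=L_1\oplus\ldots\oplus L_r$ and $H$ is a line bundle, then
$\beta(Y,(L_1\otimes H^{-a})\oplus L_2\oplus\ldots\oplus L_r)$ is a polynomial
function of $a$. By finite differences, the value at $0$ of a polynomial function
is an integral linear combination of its values at arbitrarily large integers. We
will use this, with $H$ ample, to reduce to the case where $L_1^{-1}$ is ample.
\end{ntt}

\begin{lem}\label{genI}
The group $I_n$ is generated by the elements $\beta(Y,N)$ of dimension $n$ with
$Y$ toric and $N$ split.
\end{lem}

\begin{proof}
By \ref{lazard}, $I_n$ is generated by the differences $[X]-[\pl^n]$ with $X$
toric. By weak factorization \cite{AKMW}, $X$ is connected with $\pl^n$ by blow-ups
and blow-downs of smooth projective varieties along smooth centers. So the elements
$\beta(Y,N)$ generate $I_n$. The bordism classes of pairs $(Y,N)$ with $N$ of rank
$r$ are generated over $\laz$ by the products $\pl^{i_1}\times\ldots\times\pl^{i_r}$
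with the sum of the hyperplane bundles of the factors \cite{Sto}. Now apply
\ref{lazard} to the coefficients.
\end{proof}

Let $Z$ be a smooth projective toric variety and let
$N=L_1\oplus\ldots\oplus L_r$ be a split bundle on it, $r\geq2$. Put
$$
\partial(Z,N)=\beta\bigl(Z\times\pl^1,(L_1\boxtimes\oo(1))\oplus L_2\oplus\ldots\oplus L_r\bigr)
-\beta(Z\times\pl^1,N).
$$

\begin{lem}\label{genK}
The elements $\partial(Z,N)$ with $\dim Z+r+1=n$ span $K_n\otimes\qq$.
\end{lem}

\begin{proof}
Let $J_n$ be their span. It lies in $K_n\otimes\qq$ by (\ref{hblow}). The sum
$J=\bigoplus J_n$ is an ideal of $\laz\otimes\qq$, since we may multiply $Z$ by a
product of projective spaces. We claim that $s_n$ is nonzero on $J_n$ for every
$n\geq3$. Granting this, the ring $(\laz\otimes\qq)/J$ is generated by $[\pl^1]$ and
$[\pl^2]$. Then $J_n$ has codimension at most $m+1$, and the lemma follows from
\ref{hpoly}.

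Let $N$ be a split bundle on $Y$ with Chern roots $y_1,\ldots,y_r$, and let
$d=\dim Y=n-r$. Apply the localization formula to the fiberwise torus action on the
projective completion of $N$ and on its blow-up along the zero section. It shows
that $s_n(\beta(Y,N))$ is the integral over $Y$ of the polynomial
$$
\sum_i\frac{y_i^n+\sum_j(y_j-y_i)^n}{y_i\prod_{j\neq i}(y_j-y_i)}
-\frac{\sum_jy_j^n}{\prod_jy_j}.
$$
This is minus the sum of the residues of
$\bigl(x^n+\sum_j(y_j-x)^n\bigr)/\bigl(x\prod_j(y_j-x)\bigr)$ at its finite poles.
Take $y_1=y$ and $y_2=\ldots=y_r=0$. Expanding at infinity, we get
$$
s_n(\beta(Y,N))=(-1)^{r+1}\Bigl(1+(-1)^n(r-1)+(-1)^r\binom{n-1}{d}\Bigr)\int_Yy^d.
$$
For odd $n$ take $Z=pt$, so that $d=1$. This gives $s_n(\partial(Z,N))=-2$. For even
$n\geq4$ take $Z=\pl^1$ and $N=\oo(1)\oplus\oo^{n-3}$, so that $d=2$. This gives
$s_n(\partial(Z,N))=-2\bigl(\binom n2-1\bigr)$. The claim is proved.
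\end{proof}

\section{Local modifications}\label{local}

\begin{ntt}[Locality of Chern numbers]\label{locality}
Let $U'\ra U$ be a proper map of complex $n$-manifolds which is an isomorphism
outside a compact subset of $U$. Choose connections on the two tangent bundles
which agree outside a compact neighborhood of this subset. Integrate a Chern form
over this neighborhood and over its preimage, and take the difference. By Stokes'
theorem the result does not depend on the choices and is constant in smooth
families. For compact $U$ it is the difference of the Chern numbers.

Hence the change of the cobordism class under a modification depends only on the
germ of the modification along its center, up to deformation. By the Lefschetz
principle we may use this over $k$.
\end{ntt}

\begin{ntt}\label{insert}
A {\it local modification} of dimension $n$ is a projective birational morphism
$\pi:U\ra\af^n$, with $U$ smooth, which is an isomorphism over $\af^n\sm\{0\}$. It is
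the blow-up of an ideal supported at the origin (see \cite[Ex.~II.7.11]{Ha}).

Let $X$ be a smooth projective $n$-fold with a system of regular parameters at a
point $x$. The parameters carry this ideal to an ideal supported at $x$, whose blow-up
$X'$ is smooth and projective. We say that $X'$ is obtained by {\it inserting} $\pi$ at
$x$. By \ref{locality} the {\it defect}
$$
\delta(\pi)=[X']-[X]
$$
depends only on $\pi$. It lies in $I_n$, since $\chi(\oo)$ is a birational invariant.
Defects add up when several modifications are inserted at distinct points.

We call $\pi$ {\it cellular} if there is a linear subspace $\Lambda\subset\af^n$ with
$0<\dim\Lambda<n$ such that $\pi^{-1}(\Lambda)$ has a paving. We call it
{\it $C$-cellular} if the same holds with a $C$-paving.
\end{ntt}

\begin{lem}\label{implant}
For every $M$ there is a rational cellular space $X_0$ of dimension $n$ into which
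any $M$ cellular local modifications can be inserted, at distinct points, so that the
result is a cellular space. If the modifications are $C$-cellular, the result has a
$C$-paving.
\end{lem}

\begin{proof}
Let $X_0$ be obtained from $\pl^n$ by $M$ successive blow-ups of torus-fixed points.
It is toric, hence paved, and it has $M+1$ cells of each dimension $1,\ldots,n-1$. Assign
to each modification $\pi$ its own cell $E$ of dimension $\dim\Lambda$, and identify $E$
with $\Lambda$. At the origin of $E$ choose regular parameters such that the resulting
\'etale map to $\af^n$ restricts to this identification on $E$. Insert $\pi$ by means of
them. The preimage of $E$ is then isomorphic to $\pi^{-1}(\Lambda)$, and the other cells
are unchanged. So the preimage of the filtration of $X_0$ can be refined as required.
\end{proof}

\section{Toric modifications}\label{toric}

\begin{ntt}\label{toriccell}
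A local modification is {\it toric} if it is given by a subdivision of the fan of
$\af^n$. Let $\pi:U\ra\af^n$ be toric and let $\lambda$ be a generic one-parameter subgroup
of the torus. The points of $\af^n$ which have a limit under $\lambda(t)$, $t\ra0$, form a
coordinate subspace $\Lambda$. Since $\pi$ is proper, the points of $U$ which have a limit
form $\pi^{-1}(\Lambda)$.

Grouping these points by their limits gives the Bia\l ynicki-Birula paving of
$\pi^{-1}(\Lambda)$ \cite{BB}. The cell of a fixed point is the subspace of its affine chart
on which the coordinates of negative $\lambda$-weight vanish. The cells are ordered by the
weights of an ample line bundle at the fixed points. Taking $\lambda$ with weights of both
signs on $\af^n$, we see that toric local modifications are cellular.
\end{ntt}

The next proposition places a given toric variety $W$ over the origin in such a way that
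we can modify along subvarieties of $W$ without disturbing the cells outside $W$. We write
$\tot(N)$ for the total space of a bundle $N$, and identify its base with the zero section.

\begin{prop}\label{site}
Let $W$ be a smooth projective toric variety of positive dimension and let
$N=L_1\oplus\ldots\oplus L_r$, $r\geq1$, be a split bundle on $W$ with $L_1^{-1}$ ample.
Put $n=\dim W+r$. Then there exist a toric local modification $\pi:U\ra\af^n$, a coordinate
subspace $\Lambda$ with $0<\dim\Lambda<n$, a paving of $\pi^{-1}(\Lambda)$ and a point
$p\in W$ such that
\begin{itemize}
\item[\rm (i)] $\tot(N)$ is an invariant open subset of $U$, and $\pi(W)=0$;
\item[\rm (ii)] $W\sm\{p\}$ is a union of cells of positive dimension.
\end{itemize}
\end{prop}

We first choose the one-parameter subgroup, then the coordinates of $\af^n$, and then the
fan of $U$.

\begin{proof}
{\bf I.} The variety $\tot(N)$ is toric. Its chart at a fixed point $q\in W$ has as
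coordinates those of the chart of $W$ together with monomials $y_{q,1},\ldots,y_{q,r}$, where
$y_{q,i}$ is linear on the fibers of $L_i$.

Start with a generic $\lambda$. There is exactly one fixed point $p\in W$ at which all
coordinates of $W$ have negative weight. Since $L_1^{-1}$ is ample, each $y_{q,1}$ is regular
on $\tot(N)$, and for $q\neq p$ the ratio $y_{q,1}/y_{p,1}$ is a nonconstant monomial in the
coordinates of $W$ at $p$. So $y_{p,1}$ has larger weight than every other $y_{q,1}$. Replace
$\lambda$ by a multiple and add suitable scalings of the summands $L_i$. In this way we arrange
that
\begin{equation}\label{signs}
y_{p,1}\text{ has positive weight, and all other }y_{q,i}\text{ have negative weight.}
\end{equation}
All these conditions persist under a small change of the direction of $\lambda$. Below we make
such changes to keep $\lambda$ generic.

\paragraph{II.}
Let $\sigma$ be the cone spanned by the characters which are regular on $\tot(N)$. It has
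nonempty interior, since it contains all $y_{q,1}$ and, for large $a$, all $y_{p,i}y_{p,1}^a$.
By (\ref{signs}) its interior contains two characters whose weights have opposite signs.
Subdivide the two-dimensional cone which they span into unimodular cones. One of these has
generators $z_1,z_2$ whose weights have opposite signs. Complete them to a basis
$z_1,\ldots,z_n$ of the character lattice. After multiplying $z_3,\ldots,z_n$ by a high power
of $z_1$, all the $z_i$ lie in the interior of $\sigma$.

Take the $z_i$ as coordinates of $\af^n$, and let $e_1,\ldots,e_n$ be the dual basis. Then
$\lambda$ has weights of both signs on $\af^n$. All rays of the fan $\Sigma$ of $\tot(N)$ lie in
the interior of the orthant spanned by the $e_i$.

\paragraph{III.}
The variety $\tot(N)$ is quasi-projective. So there are numbers $\psi(v)$, indexed by the ray
generators $v$ of $\Sigma$, and linear functions $f_\kappa$, indexed by the maximal cones $\kappa$,
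such that $f_\kappa(v)\leq\psi(v)$ with equality exactly when $v\in\kappa$. Give each $v$ the height
$\psi(v)$, and give each $e_i$ a height larger than all $f_\kappa(e_i)$. The lower convex hull defines a
projective subdivision of the orthant. It contains $\Sigma$, and it does not subdivide the boundary of
the orthant. Resolve it by star subdivisions which leave its unimodular cones unchanged
\cite[Thm.~11.1.9]{CLS}. This gives a toric local modification satisfying (i).

Take the paving of \ref{toriccell}. The cells which meet $W$ are those of the fixed points $q\in W$.
By (\ref{signs}) the cell of $p$ is the fiber of $L_1$ over $p$. For $q\neq p$ the cell lies in $W$, and it
has positive dimension by the choice of $p$. This proves (ii).
\end{proof}

\begin{lem}\label{further}
In the situation of {\rm \ref{site}}, let $Z$ be a divisor of $W$ not containing $p$. Let $\rho:U'\ra U$ be a
projective birational morphism, with $U'$ smooth, which is an isomorphism outside $Z$. Assume that the strict
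transform $W'$ of $W$ maps isomorphically onto $W$ and that $\rho^{-1}(Z)\sm W'$ has a paving (resp.\ a
$C$-paving). Then $\pi\rho$ is a cellular (resp.\ $C$-cellular) local modification.
\end{lem}

\begin{proof}
Let $F_1\subset F_2\subset\ldots$ be the paving of $\pi^{-1}(\Lambda)$, and let $F_s$ be the first term which
meets $W$. The intersection $F_s\cap W$ is projective, so it is not a cell of positive dimension. By (ii) it
equals $\{p\}$.

Filter $(\pi\rho)^{-1}(\Lambda)$ by the following closed subsets. First take $F_1,\ldots,F_s$, which are
disjoint from $Z$. Next take the sets $F_s\cup(F_i\cap W)$, $i>s$, with $W$ lifted to $W'$. Finally take the sets
$\rho^{-1}(F_i\cup W)$, $i\geq s$. The nonempty differences are the old cells and $\rho^{-1}(Z)\sm W'$.
\end{proof}

\begin{cor}\label{toricgen}
The defects of toric local modifications generate $I_n$.
\end{cor}

\begin{proof}
By \ref{genI} and \ref{blowup} it is enough to obtain $\beta(Y,N)$ for toric $Y$ and split $N$ with $L_1^{-1}$
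ample. If $Y$ is a point, blow up the origin. Otherwise apply \ref{site} with $W=Y$, and let $\rho$ be the blow-up
of $U$ along $Y$. Both $\pi$ and $\pi\rho$ are toric, and $\beta(Y,N)=\delta(\pi\rho)-\delta(\pi)$.
\end{proof}

\section{Linear families of local modifications}\label{families}

\begin{ntt}
A {\it linear family} of {\it slope} $s\in I_n$ is a sequence of local modifications $\pi_a$, $a\geq1$, such that
$$
\delta(\pi_a)=\delta(\pi_1)+(a-1)s.
$$
The family is {\it cellular} if all its members are.
\end{ntt}

\begin{thm}\label{slopes}
Let $n\geq3$.
\begin{itemize}
\item[\rm (i)] There are finitely many cellular linear families whose slopes generate, as a monoid, a subgroup of
finite index in $K_n$.
\item[\rm (ii)] For $1\leq j\leq m$ there is a cellular linear family whose slope $p_j$ satisfies $g_j(p_j)=j$ and
$g_i(p_j)=0$ for $i\neq j$.
\item[\rm (iii)] There is a linear family whose slope $p_0$ satisfies $g_i(p_0)<0$ for all $i$, and each of whose
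members is $C$-cellular for some curve $C$.
\end{itemize}
\end{thm}

Each family is obtained from a fixed modification as in \ref{site} by modifying along a divisor of $W$ whose degree
grows with $a$. Part (i) takes three steps. We study toric bundles over $\pl^1$, then reproduce them along rational
curves in $W=\pl^1\times\pl^1$, and then check that the slopes point in all directions. Parts (ii) and (iii) need only
one blow-up each.

\begin{proof}
{\bf I.} Let $\tau$ be a toric local modification of dimension $n-1$. Let $F=\pl^{n-1}\supset\af^{n-1}$, and let
$F_\tau$ be the toric variety obtained by inserting $\tau$ at the origin. For $b\in\zz^{n-1}$ let $F(b)$ and
$F_\tau(b)$ be the bundles over $\pl^1$ with these fibers associated with the line bundles
$\oo(b_1),\ldots,\oo(b_{n-1})$. Their Chern numbers are affine functions of $b$. Indeed, integration along the fiber
expresses them through equivariant Chern numbers of the fiber, pulled back to the curve $\pl^1$. Write
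$$
[F_\tau(b)]-[F(b)]=\gamma_\tau+\ell_\tau(b),
$$
with $\ell_\tau$ linear. The bundles are Zariski locally trivial, so their polynomials $h$ do not depend on $b$. Hence
$\ell_\tau$ takes values in $K_n$.

We claim that the elements $\ell_\tau(b)$ span $K_n\otimes\qq$. By \ref{genK} and \ref{blowup} it is enough to obtain
$\partial(Z,N)$ when $L_1^{-1}$ is ample. Choose $\tau$ whose source contains $\tot(N)$, by \ref{site} in dimension $n-1$;
if $Z$ is a point, take the identity. Let $\tau'$ be its composite with the blow-up of $Z$. Let $b$ be the one-parameter
subgroup which scales $L_1$ and acts trivially on $Z$ and on the other summands. Then $F_{\tau'}(b)$ is the blow-up of
$F_\tau(b)$ along $Z\times\pl^1$, with normal bundle $(L_1\boxtimes\oo(1))\oplus L_2\oplus\ldots\oplus L_r$. Comparing with
$b=0$ gives
$$
\partial(Z,N)=\ell_{\tau'}(b)-\ell_\tau(b),
$$
which proves the claim.

\paragraph{II.}
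Fix $\tau$ and $e\in\{1,3\}$. Apply \ref{site} to
$$
W=\pl^1\times\pl^1,\qquad N=\oo(-1,-e)\oplus\oo^{n-3}.
$$
Let $Z_a\subset W$ be the graph of a map $\pl^1\ra\pl^1$ of degree $a$, chosen to avoid $p$. In $\tot(N)$ the curve $Z_a$
is the transversal intersection of $n-1$ divisors, namely its own preimage and the $n-2$ coordinate subbundles of corank
one. Their normal bundles have degrees
$$
b(a)=(2a,\,-1-ea,\,0,\ldots,0)
$$
on $Z_a$. Near each point of $Z_a$, local equations of these divisors define a smooth map to $\af^{n-1}$. The morphism
$\tau$ is the blow-up of a monomial ideal supported at the origin. The pull-backs of this ideal do not depend on the
equations, so they glue to an ideal on $U$ supported on $Z_a$. Let $\rho_a:U_a\ra U$ be its blow-up. Locally it is a smooth
base change of $\tau$, so $U_a$ is smooth.

We check the assumptions of \ref{further}. Locally $W$ is the preimage of the first coordinate axis $D\subset\af^{n-1}$.
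The strict transform $D'$ of $D$ maps isomorphically onto $D$, so $W'$ maps isomorphically onto $W$. Apply \ref{toriccell}
to $\tau$, with weights of signs $(+,-,\ldots,-)$. This gives a paving of $\tau^{-1}(D)$ by torus-invariant cells, and $D'$ is
one of them. So $\tau^{-1}(0)\sm D'$ is paved. Now $\rho_a^{-1}(Z_a)\sm W'$ is the bundle over $Z_a\cong\pl^1$ with this fiber
associated with $n-1$ line bundles. It is trivial over $\af^1$ and over $\infty$, hence paved. Thus $\pi\rho_a$ is cellular.

The deformation to the normal cone of $Z_a$ carries the $n-1$ divisors to the coordinate subbundles of the normal bundle.
It therefore deforms the germ of $\rho_a$ to that of $F_\tau(b(a))\ra F(b(a))$. By \ref{locality},
$$
\delta(\pi\rho_a)=\delta(\pi)+\gamma_\tau+\ell_\tau(b(a)).
$$
So the $\pi\rho_a$ form a cellular linear family of slope $\ell_\tau(2,-e,0,\ldots,0)$.

\paragraph{III.}
We may permute the coordinates of $\af^{n-1}$ before applying Step II. Let $\epsilon_i$ be the standard basis of
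$\zz^{n-1}$. For every $\tau$ and all $i\neq j$ we thus obtain the slopes $\ell_\tau(2\epsilon_i-\epsilon_j)$ and
$\ell_\tau(2\epsilon_i-3\epsilon_j)$. The convex cone spanned by these vectors of $\zz^{n-1}$ contains
$\pm(\epsilon_i+\epsilon_j)$. Hence it contains $3\epsilon_i=(2\epsilon_i-\epsilon_j)+(\epsilon_i+\epsilon_j)$, and then also
$-\epsilon_i$. So it is the whole space.

By Step I the slopes therefore span $K_n\otimes\qq$ as a convex cone, and finitely many of them already do so. In the monoid
which these generate, the negative of each generator has a positive multiple. So this monoid is a group, and it has finite
index in $K_n$. This proves (i).

\paragraph{IV.}
Let $1\leq j\leq m$. Apply \ref{site} to $W=\pl^{j-1}\times\pl^{j-1}\times\pl^1$ and any admissible $N$ of rank
$n-2j+1$. Let $Z_a$ be a general divisor of multidegree $(1,1,a)$. It is smooth and avoids $p$. Its equation is
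$u^{T}B(t)x=0$, where $B(t)$ is a $j\times j$ matrix whose determinant $f(t)$ has $ja$ simple zeros, none of them at $\infty$.

The fiber of $Z_a$ over $\infty$ is a $\pl^{j-2}$-bundle over $\pl^{j-1}$; here $\pl^{-1}=\emptyset$. Over $\af^1$ we bring
$B(t)$ to Smith normal form, and the equation becomes
$$
u_1x_1+\ldots+u_{j-1}x_{j-1}+f(t)u_jx_j=0.
$$
Stratify by the index $i$ of the first nonzero coordinate $u_i$. For $i<j$ we can solve for $x_i$, and the stratum is the
product of $\pl^{j-2}$ and an affine space. For $i=j$ the stratum consists of the closed subset $\af^1\times\pl^{j-2}$, where
$x_j=0$, and of $ja$ copies of $\af^{j-1}$. Hence $Z_a$ is paved, and $h(Z_a)-ja\,t^{j-1}$ does not depend on $a$.

Let $\rho_a$ be the blow-up of $U$ along $Z_a$. Since $Z_a$ is a divisor in $W$, the strict transform $W'$ maps isomorphically
onto $W$. The complement $\rho_a^{-1}(Z_a)\sm W'$ is a line bundle over the projectivization of $N|_{Z_a}$, so it is paved. By
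\ref{further}, $\pi\rho_a$ is cellular. Its defect is
$$
\delta(\pi)+\beta\bigl(Z_a,(N\oplus\oo(Z_a))|_{Z_a}\bigr).
$$
The Chern numbers of the second term are integrals over $W$ in which $a$ enters only through $a\eta$, where $\eta$ is the class
of a point of the last factor $\pl^1$. As $\eta^2=0$, the family is linear. By (\ref{hblow}) its slope satisfies
$h(p_j)=j(t^j+\ldots+t^{n-j})$. This proves (ii).

\paragraph{V.}
Apply \ref{site} to $W=(\pl^1)^{n-1}$ and a line bundle $N$ with ample inverse. Let $Z_a=C_a\times(\pl^1)^{n-3}$, where
$C_a\subset\pl^1\times\pl^1$ is a general curve of bidegree $(2,a)$, and let $\rho_a$ be the blow-up of $Z_a$. The family
$\pi\rho_a$ is linear for the same reason as in Step IV. Here $\rho_a^{-1}(Z_a)\sm W'$ is a line bundle over $Z_a$. Its restriction
to each $C_a\times\af^i$ comes from $C_a$, so it has a $C_a$-paving, and $\pi\rho_a$ is $C_a$-cellular.

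The curve $C_a$ has genus $a-1$, so $h(C_a)=(2-a)(1+t)$. By (\ref{hblow}) the slope satisfies $h(p_0)=-t(1+t)^{n-2}$. Hence
$$
g_i(p_0)=\binom{n-2}{i-2}-\binom{n-2}{i-1}<0\qquad(1\leq i\leq m).
$$
This proves (iii).
\end{proof}

\section{Realization of cobordism classes}\label{main}

We can now prove the two results announced in the introduction. In both, finitely many toric modifications correct the class
modulo a subgroup of finite index, and the linear families do the rest.

\begin{thm}\label{mainthm}
For every $n\geq3$ there is an integer $c(n)$ with the following property. If $x\in\laz_n$ satisfies $h_0(x)=1$ and
$g_i(x)\geq c(n)$ for $1\leq i\leq n/2$, then $x$ is the class of a smooth projective variety paved by affine spaces.
\end{thm}

\begin{proof}
Take the families of \ref{slopes}(i) and (ii). Let $K'\subset K_n$ be the group generated by the slopes in (i), and let $u$ be the
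sum of the defects of the first members of all these families. The subgroup
$$
I'=K'+\zz p_1+\ldots+\zz p_m
$$
has finite index in $I_n$ by \ref{hpoly}. By \ref{toricgen} the toric defects generate the finite group $I_n/I'$, so they generate it
as a monoid. For each of its elements fix a finite list of toric local modifications whose total defect represents that element.
Let $S\subset I_n$ be the finite set of these total defects.

Let $M$ be the number of families plus the length of the longest list, and take $X_0$ as in \ref{implant}. Put
$$
c(n)=\max\{g_i([X_0]+u+w)\mid w\in S,\ 1\leq i\leq m\}.
$$
None of these choices depends on $x$.

Now let $x$ be as in the theorem. Then $x-[X_0]-u\in I_n$, so for some $w\in S$ we can write
$$
x=[X_0]+u+w+\kappa+a_1p_1+\ldots+a_mp_m,\qquad\kappa\in K',\quad a_j\in\zz.
$$
Applying $g_j$ gives $ja_j=g_j(x)-g_j([X_0]+u+w)\geq0$. By \ref{slopes}(i), $\kappa$ is a combination of the slopes in (i) with
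nonnegative integer coefficients. So we can pick one member of each family in such a way that their defects add up to
$u+\kappa+\sum a_jp_j$. Insert these members, and the list belonging to $w$, into $X_0$ as in \ref{implant}. The result is a cellular
space of class $x$.
\end{proof}

\begin{thm}\label{birthm}
Let $n\geq3$ and $x\in\laz_n$.
\begin{itemize}
\item[\rm (i)] Let $X$ be an irreducible smooth projective $n$-fold. Then $x$ contains a smooth projective variety birational to $X$ if
and only if $h_0(x)=\chi(X,\oo_X)$. In this case such a variety is obtained by modifying $X$ over a finite set, whose cardinality is bounded
in terms of $n$.
\item[\rm (ii)] If $h_0(x)=1$, then $x$ contains a rational relative cellular space whose bases are points and copies of one curve.
\end{itemize}
\end{thm}

\begin{proof}
The condition in (i) is necessary because $\chi(\oo)$ is a birational invariant. For the converse, take all the families of \ref{slopes}.
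The vectors $g(p_0),\ldots,g(p_m)$ span $\qq^m$ as a convex cone. Together with \ref{slopes}(i), this shows that the slopes span
$I_n\otimes\qq$ as a convex cone. So the monoid which they generate is a subgroup $I''$ of finite index in $I_n$.

Define $u$ and $S$ as in the previous proof, using these families and $I''$. Then $x-[X]-u-w\in I''$ for some $w\in S$. Insert into $X$, at
distinct points, the list belonging to $w$ and a suitable member of each family. This proves (i).

For (ii), carry out the same construction with the variety $X_0$ of \ref{implant}. All the inserted modifications are cellular except one,
which is $C$-cellular for some curve $C$.
\end{proof}

\section{Examples and limits of the result}\label{examples}

\begin{ntt}[Tate motives]
By \ref{hpoly}, every sequence of integers $h_0,\ldots,h_n$ with $h_i=h_{n-i}$ comes from a class in $\laz_n$. Combining \ref{mainthm} with
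the decomposition (\ref{motive}) of \cite{NZ}, we obtain the following.
\end{ntt}

\begin{thm}\label{tate}
Let $n\geq3$, and let $h_0,\ldots,h_n$ be integers satisfying $h_i=h_{n-i}$ and {\rm (\ref{sufficient})}. Then there are cellular spaces
whose $A$-motive is $\bigoplus_i(L^{\otimes i})^{\oplus h_i}$ for every oriented cohomology theory $A$. Their cobordism classes form a full
coset of $K_n$.
\end{thm}

A smooth projective toric variety of dimension at least $4$ satisfies $g_2\leq\binom{g_1+1}{2}$ \cite{St}. In \ref{tate} we may fix $g_1$
and let $g_2$ be arbitrarily large, so these motives include infinitely many which do not come from toric varieties.

\begin{ntt}[Threefolds]
The group $\laz_3$ consists of the triples $(c_1^3,c_1c_2,c_3)$ with $c_1^3$ and $c_3$ even and $c_1c_2$ divisible by $24$. We have
$h_0=c_1c_2/24$ and $c_3=2h_0+2h_1$. So every such triple with $c_1c_2=24$ belongs to a rational threefold. If moreover $c_3\geq2c(3)+4$, it
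belongs to a cellular threefold, whatever the value of $c_1^3$.
\end{ntt}

\begin{ntt}[A margin is necessary]\label{margin}
A cellular space with $g_1=0$ is rational and has Picard number $1$, so it is a Fano variety. Smooth Fano varieties of a given dimension form
a bounded family \cite{KMM} and therefore have finitely many cobordism classes. On the other hand, $K_n$ is infinite for $n\geq3$. So the coset
$[\pl^n]+K_n$, all of whose elements satisfy (\ref{necessary}), contains only finitely many classes of cellular spaces. Theorem~\ref{mainthm}
is thus false with $c(n)=0$.
\end{ntt}

\begin{ntt}[Surfaces]
Theorem~\ref{birthm} does not extend to $n=2$. Rational surfaces have $c_2\geq3$, whereas $\laz_2$ contains classes of Todd genus $1$ with
any value of $c_2$.
\end{ntt}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} Abramovich, D.; Karu, K.; Matsuki, K.; W\l odarczyk, J.\;
Torification and factorization of birational maps.
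{\it J. Amer. Math. Soc.} 15 (2002), 531--572.

\bibitem[BB]{BB} Bia\l ynicki-Birula, A.\;
Some theorems on actions of algebraic groups.
{\it Ann. of Math.} 98 (1973), 480--497.

\bibitem[BR]{BR} Buchstaber, V.; Ray, N.\;
Tangential structures on toric manifolds, and connected sums of polytopes.
{\it Internat. Math. Res. Notices} (2001), no.4, 193--219.

\bibitem[CLS]{CLS} Cox, D.; Little, J.; Schenck, H.\;
Toric varieties. Graduate Studies in Mathematics, 124.
{\it Amer. Math. Soc.}, Providence, 2011.

\bibitem[Fu]{Fu} Fulton, W.\;
Intersection theory. Second edition. {\it Springer-Verlag}, Berlin, 1998.

\bibitem[Ha]{Ha} Hartshorne, R.\;
Algebraic geometry. {\it Springer-Verlag}, New York, 1977.

\bibitem[Hi]{Hi} Hirzebruch, F.\;
Komplexe Mannigfaltigkeiten.
{\it Proc. Internat. Congress Math. 1958}, Cambridge, 1960, 119--136.

\bibitem[KMM]{KMM} Koll\'ar, J.; Miyaoka, Y.; Mori, S.\;
Rational connectedness and boundedness of Fano manifolds.
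{\it J. Differential Geom.} 36 (1992), 765--779.

\bibitem[Ko]{Ko} Kotschick, D.\;
Topologically invariant Chern numbers of projective varieties.
{\it Adv. Math.} 229 (2012), 1300--1312.

\bibitem[NZ]{NZ} Nenashev, A.; Zainoulline, K.\;
Oriented cohomology and motivic decompositions of relative cellular spaces.
{\it J. Pure Appl. Algebra} 205 (2006), 323--340.

\bibitem[PS]{PS} Paulsen, M.; Schreieder, S.\;
The construction problem for Hodge numbers modulo an integer.
{\it Algebra Number Theory} 13 (2019), 2427--2434.

\bibitem[SU]{SU} Solomadin, G.; Ustinovskiy, Yu.\;
Projective toric polynomial generators in the unitary cobordism ring.
{\it Sb. Math.} 207 (2016), 1601--1624.

\bibitem[St]{St} Stanley, R.\;
The number of faces of a simplicial convex polytope.
{\it Adv. Math.} 35 (1980), 236--238.

\bibitem[Sto]{Sto} Stong, R.\;
Notes on cobordism theory. {\it Princeton Univ. Press}, Princeton, 1968.

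\bibitem[To]{To} Totaro, B.\;
Chern numbers for singular varieties and elliptic homology.
{\it Ann. of Math.} 151 (2000), 757--791.

\bibitem[Wi]{Wi} Wilfong, A.\;
Smooth projective toric variety representatives in complex cobordism.
Preprint (2013).

\end{thebibliography}
\end{document}
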